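\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{Mutually catalytic branching in the plane\\ has segregated densities at all times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mutually catalytic branching in the plane is a pair of measure-valued
populations, each branching at a rate proportional to the local density of
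the other. At a fixed time the two measures are known to have densities,
which live on disjoint sets and are unbounded near the interface. We prove
that there are no exceptional times: almost surely the states are absolutely
continuous and segregated for all $t>0$, and the path is continuous in total
variation. This holds for every solution of the martingale problem, from any
finite initial measures, whenever the branching rate $\gamma$ and the
diffusion constant $\sigma^2$ satisfy $\gamma/\sigma^2<2\sqrt2$. For small
$\gamma/\sigma^2$ we also show that the collision measure $K_t$ exists at all
positive times, and that Lebesgue measure on the set where a density exceeds
$\lambda$ is asymptotic to $\frac2\pi\lambda^{-2}K_t$.
\end{abstract}

\section{Introduction}

\subsection{The mutually catalytic model and its densities}

Dawson and Perkins \cite{DP98} introduced the system
\begin{equation}\label{spde}
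\partial_tu=\tfrac{\sigma^2}2\Delta u+\sqrt{\gamma uv}\,\dot W^1,\qquad
\partial_tv=\tfrac{\sigma^2}2\Delta v+\sqrt{\gamma uv}\,\dot W^2
\end{equation}
on $\Z^d$ and on $\R$. Here $\gamma,\sigma>0$, and $\dot W^1,\dot W^2$ are
independent white noises. Uniqueness in law follows from the self-duality of
Mytnik \cite{Myt98}. In the plane, \eqref{spde} is interpreted as a martingale
problem for measures, with the product $uv$ replaced by a collision local time.

Let $\mathcal M_f$ be the space of finite measures on $\R^2$ with the weak
topology. Let $S_r$ be the semigroup generated by $\frac{\sigma^2}2\Delta$, and
let $p_r$ be its kernel. All filtrations satisfy the usual conditions. The
next two definitions are those of \cite{D1}.

\begin{defn}
Let $X=(\mu_t,\nu_t)_{t\ge0}$ be a continuous adapted process in
$\mathcal M_f^2$, and put
\[
L^\delta(ds,dx)=\Big(\frac1\delta\int_0^\delta S_r\mu_s(x)\,S_r\nu_s(x)\,dr\Big)ds\,dx .
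\]
A random measure $L$ on $[0,\infty)\times\R^2$ is the \emph{collision local
time} of $X$ if $t\mapsto L([0,t]\times\cdot)$ is a continuous adapted
$\mathcal M_f$-valued process starting from $0$, and
$\int_0^t\!\int\varphi\,dL^\delta\to\int_0^t\!\int\varphi\,dL$ in probability
as $\delta\downarrow0$, for all $t>0$ and $\varphi\in C_c(\R^2)$.
\end{defn}

\begin{defn}
The process $X$ is a \emph{solution} of $(\mathbf{MP})^{\sigma,\gamma}$ if it
has a collision local time $L$ and, for $\varphi,\psi\in C_b^2(\R^2)$,
\begin{equation}\label{mp1}
\begin{aligned}
M_t(\varphi)&=\langle\mu_t-\mu_0,\varphi\rangle-\int_0^t\langle\mu_s,\tfrac{\sigma^2}2\Delta\varphi\rangle\,ds,\\
N_t(\psi)&=\langle\nu_t-\nu_0,\psi\rangle-\int_0^t\langle\nu_s,\tfrac{\sigma^2}2\Delta\psi\rangle\,ds
\end{aligned}
\end{equation}
are continuous square-integrable martingales with
\begin{equation}\label{mp2}
[M(\varphi)]_t=[N(\varphi)]_t=\gamma\int_0^t\!\!\int\varphi^2\,dL,\qquad [M(\varphi),N(\psi)]=0 .
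\end{equation}
\end{defn}

Ordinary super-Brownian motion in the plane has singular states. Dawson,
Etheridge, Fleischmann, Mytnik, Perkins and Xiong found that the interaction
changes this.

\begin{theorem}[\cite{D1}]\label{old}
There is an explicit constant $c_*<1/\sqrt6$ with the following property. If
$\gamma/\sigma^2<c_*$ and $\iint\log^+(1/|x-y|)\,\mu_0(dx)\nu_0(dy)<\infty$,
then $(\mathbf{MP})^{\sigma,\gamma}$ has a solution such that, for each fixed
$t>0$, almost surely $\mu_t$ and $\nu_t$ have densities $u_t$ and $v_t$ with
$u_tv_t=0$ Lebesgue-a.e.
\end{theorem}

Infinite initial measures are treated in \cite{D2}, and uniqueness under an
additional integrability condition in \cite{D3}. The work \cite{D1,D2} also
identifies the law of $(u_t(x),v_t(x))$ as an exit distribution of planar
Brownian motion from the quadrant. Moreover, it shows that at a fixed time
both densities are unbounded near the support of the \emph{collision measure},
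the limit of $S_\eps\mu_t(x)S_\eps\nu_t(x)\,dx$.

In all of these statements the null set depends on $t$. They leave open
whether the process lives on segregated pairs of functions, or whether there
are random times at which a singular part or an overlap appears. To our
knowledge this question has not been answered since. Continuity of the paths
does not help, because segregated pairs of densities are weakly dense in
$\mathcal M_f^2$. Nor can one work with high moments of the densities, since
the exit distribution from the quadrant has infinite variance. Finally, the
branching property, which underlies the theory of exceptional times for
super-Brownian motion (see \cite{Per02}), is lost.

\subsection{Main results and open problems}

Our first result answers the question.

\begin{theorem}\label{main1}
Let $\gamma/\sigma^2<2\sqrt2$, and let $X$ be any solution of
$(\mathbf{MP})^{\sigma,\gamma}$ with $(\mu_0,\nu_0)\in\mathcal M_f^2$. With
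probability one the following hold.
\begin{itemize}
\item Absolute continuity: for all $t>0$, the measures $\mu_t$ and $\nu_t$ have
densities $u_t$ and $v_t$.
\item Segregation of types: for all $t>0$, $u_tv_t=0$ Lebesgue-a.e.
\item Strong continuity: $t\mapsto u_t$ and $t\mapsto v_t$ are continuous from
$(0,\infty)$ to $L^p(\R^2)$ for every $p\in[1,\frac{11}{10})$.
\end{itemize}
\end{theorem}

\begin{rem}
(a) \emph{Scope.} The theorem covers all parameters and initial states of
Theorem~\ref{old}. It assumes no energy or integrability condition, and the
proof uses neither uniqueness nor the Markov property. We do not assert the
existence of solutions beyond the known range.

(b) \emph{State space.} The process is encoded by the continuous
$L^1(\R^2)$-valued process $u_t-v_t$, whose positive and negative parts are
$u_t$ and $v_t$. In particular the state at every finite positive random time
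is absolutely continuous and segregated.
\end{rem}

For small rates we determine the optimal integrability exponent and the exact
size of the peaks.

\begin{theorem}\label{main2}
There is a numerical constant $\gamma_0\in(0,2\sqrt2]$ such that, if
$\gamma/\sigma^2<\gamma_0$, every solution as in Theorem~\ref{main1} has the
following properties with probability one.
\begin{enumerate}
\item[(i)] For all $t>0$, the measures $S_\eps\mu_t(x)S_\eps\nu_t(x)\,dx$
converge vaguely as $\eps\downarrow0$ to a finite measure $K_t$. The map
$t\mapsto K_t$ is vaguely continuous on $(0,\infty)$, and $L(dt,dx)=K_t(dx)\,dt$.
\item[(ii)] For all $t>0$ and $\varphi\in C_c(\R^2)$,
\begin{equation}\label{peaks}
\lim_{\lambda\to\infty}\lambda^2\!\int_{\{u_t>\lambda\}}\!\varphi\,dx
=\lim_{\lambda\to\infty}\lambda^2\!\int_{\{v_t>\lambda\}}\!\varphi\,dx
=\frac2\pi\langle K_t,\varphi\rangle .
\end{equation}
\item[(iii)] The densities are continuous from $(0,\infty)$ to $L^p(\R^2)$ for
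every $p\in[1,2)$. For all $t>0$ they belong to weak $L^2$, and neither is
square integrable on any open set charged by $K_t$.
\end{enumerate}
\end{theorem}

If $\mu_0,\nu_0\ne0$, then $L\neq0$ almost surely, since on $\{L=0\}$ the
process follows the heat flow and is not segregated. So the exponent $2$ in
(iii) is sharp. Formula \eqref{peaks} resembles the recovery of a singular
measure from the level sets of its Cauchy integral \cite{Pol96}.

\begin{rem}
\emph{Open problems.} We have not optimized $\gamma_0$, and we do not claim that
Theorem~\ref{main2} covers the whole range of Theorem~\ref{old}. We do not know
whether, for larger rates, the collision measure fails to exist at exceptional
times. The constant $2\sqrt2$ comes from Lemma~\ref{palm} alone, and we do not
expect it to be optimal.
\end{rem}

\subsection{Strategy of proof and organization of the paper}

For fixed $T$ and $x$, the process
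$s\mapsto(S_{T-s}\mu_s(x),S_{T-s}\nu_s(x))$ is a time-changed Brownian motion
in the quadrant. This observation goes back to \cite{DP98}, and it gives
absolute continuity at a fixed time in \cite[Theorem 57]{D2}. We apply a
superharmonic function to this process and \emph{integrate over $x$}. The
martingale part of the integral is then controlled by the total mass of $L$ on
short time intervals. It is so small that all $T$ can be treated at once. The
steps are as follows.
\begin{itemize}
\item In Section~\ref{s2} we prove a third moment bound, which limits the mass
of small balls at all times.
\item In Section~\ref{s3} we control the integrated functionals uniformly in
$T$ and deduce absolute continuity.
\item In Section~\ref{s4} we show that a persistent overlap must lose an amount
of order $1/n$ at half of the time scales $2^{-n}$. As $\sum1/n=\infty$, this
gives segregation and completes the proof of Theorem~\ref{main1}.
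\item In Section~\ref{s5} we bound higher moments for small rates and prove
Theorem~\ref{main2}.
\end{itemize}

Section~\ref{s3} uses nothing about $L$ except \eqref{mp2} and a bound on its
increments. Working with such a martingale problem while leaving the
covariation measure unspecified is a device of Blath, Hammer and Ortgiese
\cite{BHO16}. Harmonic majorants in a wedge are classical \cite{Bur77}; see
\cite{BDE11,JX26} for the use of wedges in related branching models. The
decomposition \eqref{tanaka} is an approximate Tanaka formula in the spirit of
\cite{BEP91}. The proofs do not rely on Theorem~\ref{old}.

\medskip
\emph{Notation.} The change of variables $x\mapsto x/\sigma$ replaces
$(\sigma,\gamma)$ by $(1,\gamma/\sigma^2)$, so from now on $\sigma=1$. We write
$m_t=\mu_t+\nu_t$ and
\[
U_r(t,x)=S_r\mu_t(x),\quad V_r(t,x)=S_r\nu_t(x),\quad R_r=U_r+V_r,\quad Z_r=U_r+iV_r .
\]
We identify $Q=[0,\infty)^2$ with a subset of $\mathbb C$. For $s<T$ we put
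\[
A^{T,x}_s=\int_0^s\!\!\int p_{T-t}(x-y)^2\,L(dt,dy).
\]
We often use without comment that
\[
p_r^2=(4\pi r)^{-1}p_{r/2},\qquad p_r\le(r'/r)\,p_{r'}\quad(r\le r').
\]
Constants $C$ may change from line to line. Some standard estimates are
collected in the Appendix.

\section{A bound on third moments}\label{s2}

We say that $X$ \emph{has order} $a\in(0,1)$ if almost surely, for every
compact $I\subset(0,\infty)$,
\[
\sup_{t\in I}\ \sup_{r\le1}\ r^a\|R_r(t,\cdot)\|_\infty<\infty .
\]

\begin{prop}\label{order}
If $\gamma<2\sqrt2$, every solution has order $a$ for all $a\in(\frac56,1)$.
\end{prop}

We localize by switching off the noise. Given a bounded stopping time $\tau$,
replace $X_t$ by $S_{t-\tau}X_\tau$ for $t>\tau$, and replace $L$ by its
restriction to $[0,\tau]\times\R^2$. Then \eqref{mp1} and \eqref{mp2} hold with
the new $L$, and the restrictions of $L^\delta$ to $[0,\tau]\times\R^2$
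converge to $L$ vaguely in probability. We call a process with these
properties a \emph{stopped solution} if, in addition,
$\langle m_t,1\rangle\le\kappa$ for all $t$ and some constant $\kappa$. Random
initial states are allowed. We write $t_1$ for a constant bound on $\tau$. This
class is preserved by further stopping, by time shifts, and by conditioning on
an event in $\F_0$.

We will estimate the Riesz potential of $m_t$ as seen from $L$. For a finite
measure $m$, with $R_r=S_rm$, put
\[
J_r(x)=\int_0^\infty b^{-1/2}R_{r+b}(x)\,db=(k_r*m)(x),\qquad
k_r=\int_0^\infty b^{-1/2}p_{r+b}\,db\le\frac1{2\sqrt r}.
\]
Since no third moment is known to be finite in advance, we truncate with the
concave function $\chi(z)=j(1-e^{-z/j})$, $j\ge1$. The next lemma shows that
the truncation costs nothing.

\begin{lemma}\label{det}
For every finite measure $m$ and $y\in\R^2$,
\[
\int_0^\infty r^{-1/2}S_r\big(R_r\,\chi'(J_r)\big)(y)\,dr\le2^{-1/2}\chi(J_0(y)).
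\]
\end{lemma}

\begin{proof}
Let $\xi$ be a Brownian motion started at $y$, and let $\rho$ be a stopping
time for $\xi$. By the strong Markov property,
\[
\E\int_\rho^\infty r^{-1/2}R_r(\xi_r)\,dr
\le\E\Big[\int_0^\infty b^{-1/2}R_{\rho+2b}(\xi_\rho)\,db;\ \rho<\infty\Big]
=2^{-1/2}\E[J_\rho(\xi_\rho);\ \rho<\infty].
\]
Use this with $\rho=0$ and with $\rho=\inf\{r\ge\eps:J_r(\xi_r)\le\lambda\}$,
and let $\eps\downarrow0$. We obtain
\[
\E\int_0^\infty r^{-1/2}R_r(\xi_r)\1_{\{J_r(\xi_r)\le\lambda\}}\,dr\le2^{-1/2}(J_0(y)\wedge\lambda).
\]
Now integrate against $-\chi''(\lambda)\,d\lambda$ over $(0,\infty)$.
\end{proof}

\begin{lemma}\label{palm}
If $\gamma<2\sqrt2$, every stopped solution satisfies
$\E\int t\,J_0(t,x)\,L(dt,dx)<\infty$, where $J_r(t,\cdot)$ is formed from $m_t$.
\end{lemma}

\begin{proof}
Put $Y=\E\int t\,\chi(J_0)\,dL$, which is finite by \eqref{EL}. For
$\eps\in(0,1]$ put
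\[
Y_\eps=\int_0^{t_1}t\int\E\big[U_\eps V_\eps\chi(J_\eps)(t,x)\big]\,dx\,dt .
\]
The function $\int_h^\infty b^{-1/2}R_b(t,x)\,db$ is continuous in $(t,x)$, is
at most $J_\eps$ for $\eps\le h$, and increases to $J_0$ as $h\downarrow0$.
Vague convergence of $L^\delta$ along a subsequence, Fatou's lemma and monotone
convergence therefore give $Y\le\sup_\eps Y_\eps$.

Fix $t,x,\eps$, and write $r=t+\eps-s$ for $s\in[0,t]$. By \eqref{green}, the
processes $U_r(s,x)$, $V_r(s,x)$ and $J_r(s,x)$ are bounded martingales in $s$.
The first two are orthogonal, and each has covariation
$\gamma\int(p_rk_r)(x-y)\,L(ds,dy)$ with the third. Since $\chi''\le0$, It\^o's
formula gives
\begin{multline*}
\E\big[U_\eps V_\eps\chi(J_\eps)(t,x)\big]\le\E\big[U_{t+\eps}V_{t+\eps}J_{t+\eps}(0,x)\big]\\
+\frac\gamma2\,\E\int_0^t\!\!\int r^{-1/2}p_r(x-y)\,\big(R_r\chi'(J_r)\big)(s,x)\,L(ds,dy).
\end{multline*}
Multiply by $t$ and integrate over $x$ and $t$. The $x$-integral of the first
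term is at most $\kappa^3t^{-3/2}$, so this term contributes a constant. In the
second term use $t\le s+r$. As $\chi'\le1$, the summand $r$ contributes at most
\[
\frac\gamma2\,\E\int L(ds,dy)\int_0^{t_1+1}r^{1/2}R_{2r}(s,y)\,dr\le C,
\]
by $R_{2r}\le\kappa/r$ and \eqref{EL}. By Lemma~\ref{det}, the summand $s$
contributes at most $2^{-3/2}\gamma Y$. Hence $Y\le C+2^{-3/2}\gamma Y$, with
$C$ independent of $j$. Rearrange and let $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{order}]
By stopping when the total mass or the time becomes large, it suffices to
treat a stopped solution. Let $I\subset[t_0,\infty)$ be compact, with $t_0>0$,
and let $h\le1$. With $r=t+h-s$, It\^o's formula and integration over $x$ give
\[
\E\|R_h(t,\cdot)\|_3^3=\E\|R_{t+h}(0,\cdot)\|_3^3
+6\gamma\,\E\int_0^t\!\!\int\frac{R_{3r/2}(s,y)}{4\pi r}\,L(ds,dy).
\]
Integrate over $t\in I$. The first term and the contribution of $s\le t_0/2$
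are bounded uniformly in $h$. For $s>t_0/2$ use
$\int_h^\infty r^{-1}R_{3r/2}\,dr\le h^{-1/2}J_0$ and Lemma~\ref{palm}. Thus
\[
\E\int_I\|R_h(t,\cdot)\|_3^3\,dt\le Ch^{-1/2},
\]
and Lemma~\ref{sup} applies with $q=3$ and $b=\frac12$.
\end{proof}

Call a stopped solution \emph{$a$-regular} if
\begin{equation}\label{reg}
\langle m_t,1\rangle\le\kappa,\qquad R_r(t,x)\le\kappa r^{-a}\qquad
\text{for all }t\ge0,\ r>0,\ x\in\R^2 .
\end{equation}

\begin{rem}\label{loc}
\emph{Localization.} Let $X$ be a solution of order $a$, and fix $t_0>0$ and
$\kappa$. The states satisfying \eqref{reg} form a weakly closed set which the
heat flow preserves. Let $\tau$ be the minimum of $\kappa$ and the first exit
time of $X_{t_0+\cdot}$ from this set. Switch off the noise at $\tau$, and
replace the process by $0$ if $X_{t_0}$ lies outside the set. The result is
$a$-regular, and $\tau\to\infty$ almost surely as $\kappa\to\infty$. So, to
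prove that a property which is local in time holds for $X$ on $(0,\infty)$, it
suffices to prove it on $(0,\tau)$ for $a$-regular stopped solutions.
\end{rem}

\section{Harmonic functionals and absolute continuity}\label{s3}

In this section and the next, $X$ is an $a$-regular stopped solution, for some
$a\in(0,1)$. For $1<p<2$ let
\[
g_p(z)=\frac{\operatorname{Re}\,(e^{-i\pi/4}z)^p}{\cos(p\pi/4)},\qquad z\in Q .
\]
This function is harmonic, and $|\nabla g_p|\le C|z|^{p-1}$. It satisfies
$|z|^p\le g_p(z)\le C|z|^p$ and equals $|z|^p$ on the axes.

\begin{prop}[Absolute continuity]\label{ac}
Let $1<p<2$ and $p-1<(1-a)/(2a)$. Almost surely, $\mu_t$ and $\nu_t$ have
densities $u_t,v_t\in L^p(\R^2)$ for all $t>0$, and
$t\mapsto\int g_p(u_t+iv_t)\,dx$ is continuous on $(0,\infty)$.
\end{prop}

We prove an estimate for a class of functionals which will also serve in
Sections~\ref{s4} and~\ref{s5}. Let $\beta\ge0$ satisfy
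\[
\zeta:=\tfrac12(1-a)-a\beta>0 .
\]
Let $f_\theta$, $\theta\in[0,1]$, be continuous real functions on $Q$, smooth
on $Q\setminus\{0\}$, such that
\begin{equation}\label{class}
f_\theta(0)=0,\quad\Delta f_\theta\le0,\quad|\nabla f_\theta(z)|\le C|z|^\beta,\quad
|f_\theta(z)-f_{\theta'}(z)|\le C|\theta-\theta'||z|^4 .
\end{equation}
Fix a bounded measurable $\varphi\ge0$ and define
\[
F^T_\theta(s)=\int\varphi(x)f_\theta(Z_{T-s}(s,x))\,dx,\qquad0\le s<T .
\]
If $T-s\ge h$ and $T'-s\ge h$, then \eqref{reg} and
$\|\partial_rp_r\|_1\le C/r$ give
\begin{equation}\label{lip}
|F^T_\theta(s)-F^{T'}_{\theta'}(s)|\le Ch^{-1-a\beta}|T-T'|+Ch^{-3a}|\theta-\theta'| .
\end{equation}

The pair of total masses is a time-changed planar Brownian motion. It
therefore never visits $0$, unless it starts there and $X\equiv0$. So we may
apply It\^o's formula to $f_\theta(Z_{T-s}(s,x))$. Integration over $x$ gives
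\begin{equation}\label{ito}
F^T_\theta(s)=F^T_\theta(0)+W^T_\theta(s)-D^T_\theta(s),
\end{equation}
where
\begin{align*}
W^T_\theta(s)&=\int_0^s\!\!\int S_{T-t}\big(\varphi\,\partial_uf_\theta(Z_{T-t}(t,\cdot))\big)\,dM
+\int_0^s\!\!\int S_{T-t}\big(\varphi\,\partial_vf_\theta(Z_{T-t}(t,\cdot))\big)\,dN,\\
D^T_\theta(s)&=\frac\gamma2\int\varphi(x)\int_0^s(-\Delta f_\theta)(Z_{T-t}(t,x))\,dA^{T,x}_t\,dx .
\end{align*}
To justify this, use the stochastic Fubini theorem on a ball and let its
radius grow. The stochastic integrands converge boundedly, and the drift
converges monotonically.

\begin{lemma}\label{unif}
Almost surely the following hold.
\begin{enumerate}
\item[(a)] For all large $n$, with $h=2^{-n}$, and all $T>0$ and
$\theta\in[0,1]$ in $h^6\Z$, the oscillation of $W^T_\theta$ on
$[T-8h,T-h]\cap[0,\infty)$ is at most $h^{\zeta/2}$.
\item[(b)] There is $\delta_0(\omega)>0$ such that, for all $\theta\in[0,1]$
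and all $0\le s\le s'<T$ with $T-s\le\delta_0$,
\[
F^T_\theta(s')-F^T_\theta(s)\le C(T-s)^{\zeta/2}.
\]
If all $f_\theta$ are harmonic, the same bound holds for the absolute value.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{first} and \eqref{reg},
$\E[L([s,s+h]\times\R^2)\mid\F_s]\le\kappa^2h^{1-a}/(1-a)$ for all $s$ and $h$.
Lemma~\ref{garsia} gives
\[
\|L([s,s+h]\times\R^2)\|_{L^k(\p)}\le C_kh^{1-a},\qquad k\ge1 .
\]
On the interval in (a), the integrands of $W^T_\theta$ are bounded by
$Ch^{-a\beta}$. By the Burkholder--Davis--Gundy inequality, the oscillation has
$L^k(\p)$-norm at most $C_kh^\zeta$. It therefore exceeds $h^{\zeta/2}$ with
probability at most $C_kh^{k\zeta/2}$. It vanishes if $T>t_1+8h$, so only
$O(h^{-12})$ pairs $(T,\theta)$ matter. For large $k$, the Borel--Cantelli
lemma proves (a).

For arbitrary $T$ and $\theta$, choose grid points within distance $h^6$. By
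(a), \eqref{lip} and \eqref{ito},
\[
F^T_\theta(s')-F^T_\theta(s)\le h^{\zeta/2}+Ch^3
\]
for $s\le s'$ in $[T-4h,T-2h]\cap[0,\infty)$. In the harmonic case the drift
vanishes and the bound is two-sided. Summing over dyadic $h$ proves (b).
\end{proof}

\begin{cor}\label{harm}
Suppose that all $f_\theta$ are harmonic. Almost surely, the limit
\[
G(t,\theta)=\lim_{\eps\downarrow0}\int\varphi(x)f_\theta(Z_\eps(t,x))\,dx
\]
exists locally uniformly on $(0,\infty)\times[0,1]$, and $G$ is finite and
continuous.
\end{cor}

\begin{proof}
Put $G_\eps(t,\theta)=F^t_\theta(t-\eps)$ for $t\ge\eps$. The function
$Z_\eps$ is bounded, and $t\mapsto Z_\eps(t,\cdot)$ is continuous in $L^1$ by
Scheff\'e's lemma. Hence $G_\eps$ is continuous. By Lemma~\ref{unif}(b),
$G_\eps$ converges locally uniformly to a continuous function $G$. The integral
in the statement equals $G_\eps(t+\eps,\theta)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{ac}]
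Apply Corollary~\ref{harm} with $f_\theta=g_p$, $\beta=p-1$ and $\varphi=1$.
For all $t>0$, the functions $S_\eps\mu_t$ and $S_\eps\nu_t$ stay bounded in
$L^p$ as $\eps\downarrow0$. By weak compactness, $\mu_t$ and $\nu_t$ have
densities in $L^p$. Then $Z_\eps(t,\cdot)\to u_t+iv_t$ in $L^p$, and so the
continuous function $G$ equals $\int g_p(u_t+iv_t)\,dx$.
\end{proof}

\section{Segregation of types}\label{s4}

\begin{prop}[Segregation]\label{seg}
Almost surely, for all $T\in(0,\tau)$ we have $u_Tv_T=0$ Lebesgue-a.e.
\end{prop}

So far we have used only upper bounds on $L$. We now need to know that the two
types do collide when both are present. For $H\ge1$, $n\ge1$, $h=2^{-n}$ and
$T\ge8h$, define
\[
\Gamma^H_{T,n}=\big\{x:\ (U_{8h}\wedge V_{8h})(T-8h,x)\ge1/H,\quad R_{16h}(T-8h,x)\le H\big\}.
\]
This set increases with $H$, and its Lebesgue measure $|\Gamma^H_{T,n}|$ is finite.

\begin{lemma}\label{local}
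For $H\ge1$ and $\eta>0$ there is $c=c(H,\eta,a,\kappa,\gamma)>0$ such that,
for all $n$, $T$ and $x$, on the event $\{x\in\Gamma^H_{T,n}\}$,
\[
\p\Big(\tau>T-7h,\ \int_{T-8h}^{T-7h}\frac{dA^{T,x}_s}{R_{T-s}(s,x)}<\frac cn\ \Big|\ \F_{T-8h}\Big)\le\eta .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: rescaling and stopping.} Replace $X_t$ by
$h^{-1}X_{T-8h+ht}(x+\sqrt h\,\cdot)$. This is a stopped solution with the same
$\gamma$, and its collision local time is $h^{-2}$ times the image of $L$. The
values of the smoothed densities and the increments of $A$ are unchanged. We
also condition on an arbitrary initial event of positive probability on which
$x\in\Gamma^H_{T,n}$. We are reduced to the case $T=8$, $x=0$ and the time
interval $[0,1]$, with
\begin{equation}\label{good}
(U_8\wedge V_8)(0,0)\ge1/H,\qquad R_{16}(0,0)\le H,\qquad R_r\le Br^{-a},
\end{equation}
where $B=(\kappa\vee1)2^{an}$. Below, $C$ depends only on $H,a,\kappa,\gamma$.

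Let $\ell=c_1/n$, with $c_1\in(0,1)$ to be chosen, and switch off the noise at
\[
\tau'=1\wedge\tau\wedge\inf\{s:A^{8,0}_s\ge\ell\}.
\]
The martingale $R_{8-s}(s,0)$ starts at a value at most $2H$ and has quadratic
variation at most $2\gamma\ell$. So it exceeds $3H$ with probability at most
$2\gamma c_1$. If it does not, and if $\tau'<1<\tau$, the integral in the lemma
is at least $\ell/(3H)$. It therefore suffices to show that $\p(\tau'=1)\to0$
as $c_1\to0$, uniformly in $n$. Since $p_3\le Cp_{8-s}^2$ for $s\in[0,1]$, we
now have
\begin{equation}\label{smallL}
\int p_3(y)\,L(ds,dy)\le C\ell .
\end{equation}

\emph{Step 2: an approximate Tanaka formula.} Fix a nonzero
$\psi\in C_c(\R^2)$ with $0\le\psi\le p_1$. For $\eps\in(0,1]$, \eqref{green}
and the product rule give
\begin{equation}\label{tanaka}
\int_{1/2}^1\!\int\psi\,U_\eps V_\eps(t,\cdot)\,dw\,dt
=\int_{1/2}^1\!\int\psi\,U_{t+\eps}V_{t+\eps}(0,\cdot)\,dw\,dt+\mathcal W_\eps .
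\end{equation}
Here $\mathcal W_\eps$ is the terminal value of a martingale whose quadratic
variation is at most $\gamma\int\mathcal G^2\,dL$, where
\[
\mathcal G(s,y)=\int_0^2\1_{\{1/2\le r+s\le2\}}\,S_r\big(p_1R_r(s,\cdot)\big)(y)\,dr .
\]
As $p_8(z)=2e^{-|z|^2/32}p_{16}(z)$, the first two bounds in \eqref{good} imply
that $\mu_0$ and $\nu_0$ each give mass at least $1/C$ to the ball of radius
$C$ about $0$. Hence the first term on the right of \eqref{tanaka} is at least
a constant $c_0=c_0(H)>0$.

\emph{Step 3: the martingale term.} Let $r_0=B^{-1/(1-a)}$, so that
$\log(2/r_0)\le Cn$. By the last bound in \eqref{good}, the range $r\le r_0$
contributes at most $Cp_4(y)$ to $\mathcal G$. For $r>r_0$ write
\[
R_r(s,w)=R_{r+s}(0,w)+\Xi_r(s,w).
\]
For $t\in[\frac12,2]$ we have $p_t(w-z)\le Ce^{|w|^2/4}p_{16}(z)$. Thus
$p_1R_{r+s}(0,\cdot)\le Cp_2$, and this part also contributes at most $Cp_4(y)$.
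For the other part put
\[
Y_r(s)=\int p_{2-s}(w)\,\Xi_r(s,w)^2\,dw,\qquad Y_r^*=\sup_{s\le1}Y_r(s).
\]
The Cauchy--Schwarz inequality gives
\[
|S_r(p_1\Xi_r(s,\cdot))(y)|\le\Big(\frac{p_{1+r/2}(y)}{4\pi r}\Big)^{1/2}(2Y_r^*)^{1/2}
\le Cp_4(y)\,(Y_r^*/r)^{1/2}.
\]
The field $\Xi_r$ is bounded, has bounded spatial derivatives, starts from $0$
and satisfies
\[
d\Xi_r(s,w)=\tfrac12\Delta\Xi_r(s,w)\,ds+\int p_r(w-y)\,(M+N)(ds,dy).
\]
By It\^o's formula and integration by parts, $Y_r(s)$ is the sum of a
martingale and
\[
-\int_0^s\!\!\int p_{2-t}|\nabla\Xi_r(t,\cdot)|^2\,dw\,dt
+\frac\gamma{2\pi r}\int_0^s\!\!\int p_{2-t+r/2}(y)\,L(dt,dy).
\]
By \eqref{smallL}, $Y_r$ is therefore dominated by a nonnegative martingale of
mean $C\ell/r$. The maximal inequality gives
$\p(Y_r^*>\lambda)\le C\ell/(r\lambda)$, and hence
$\E[(Y_r^*)^{1/2}]\le C(\ell/r)^{1/2}$. Using $p_4^2\le Cp_3$, \eqref{smallL}
and the Burkholder--Davis--Gundy inequality, we conclude that
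\begin{equation}\label{Wsmall}
\E|\mathcal W_\eps|\le C\sqrt\ell\,\Big(1+\int_{r_0}^2\E\big[(Y_r^*/r)^{1/2}\big]dr\Big)
\le C\big(\sqrt\ell+\ell n\big)\le C\sqrt{c_1}.
\end{equation}

\emph{Step 4: conclusion.} Average \eqref{tanaka} over $\eps\in(0,\delta)$ and
let $\delta\downarrow0$. On $\{\tau'=1\}$ the left side converges in
probability to $\int_{1/2}^1\int\psi\,dL\le C\ell$. This is less than $c_0/2$
if $c_1$ is small. By Step 2 and \eqref{Wsmall},
\[
\p(\tau'=1)\le\liminf_{\delta\downarrow0}\p\Big(\Big|\frac1\delta\int_0^\delta\mathcal W_\eps\,d\eps\Big|\ge\frac{c_0}4\Big)
\le C\sqrt{c_1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{seg}]
We use Section~\ref{s3} with $\varphi=1$, $\beta=0$ and
\[
f(u+iv)=\frac{uv}{u+v},\qquad-\Delta f=\frac{2(u^2+v^2)}{(u+v)^3}\ge\frac1{u+v},
\]
and we drop the index $\theta$. Fix an integer $H$, take $c$ from
Lemma~\ref{local} with $\eta=2^{-11}$, and put $c_H=\gamma c/(4H)$. With
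$h=2^{-n}$, call $(T,n)$ \emph{$H$-bad} if
\[
|\Gamma^H_{T,n}|\ge1/H,\qquad\tau>T-7h,\qquad D^T(T-7h)-D^T(T-8h)<c_H/n .
\]
In that case the event in Lemma~\ref{local} occurs for at least half of the
points of $\Gamma^H_{T,n}$. By Fubini's theorem and Markov's inequality,
$(T,n)$ is $H$-bad with probability at most $2^{-10}$ given $\F_{T-8h}$.

This event belongs to $\F_{T-7h}$, and the interval for $n+1$ begins at
$T-4h$. By successive conditioning, the probability that $(T,n)$ is $H$-bad for
at least $k/2$ values of $n\in(k,2k]$ is at most $2^k2^{-5k}$. There are
$O(2^{3k})$ points $T\in2^{-3k}\Z\cap[4\cdot2^{-k},t_1+1]$. The Borel--Cantelli
lemma shows that almost surely, for every $H$, all large $k$ and all such $T$,
\begin{equation}\label{few}
\#\{n\in(k,2k]:(T,n)\text{ is $H$-bad}\}<k/2 .
\end{equation}

Fix an outcome for which this holds, together with Lemma~\ref{unif} and
Proposition~\ref{ac} for some $p>1$. Let $T\in(0,\tau)$ be arbitrary. By
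Lemma~\ref{unif}(b), the limit $\Phi=\lim_{s\uparrow T}F^T(s)$ exists in
$[0,\infty)$. We claim that $\Phi=0$.

Choose $T_k\in2^{-3k}\Z$ with $|T_k-T|\le2^{-3k}$, and let
\[
I_k=[T_k-4\cdot2^{-k},\ T_k-7\cdot2^{-2k}].
\]
By \eqref{lip}, $|F^{T_k}-F^T|\le C2^{-k}$ on $I_k$, so
$\sup_{I_k}|F^{T_k}-\Phi|\to0$. Since $T_k\in2^{-6n}\Z$ for $n>k$,
Lemma~\ref{unif}(a) shows that the oscillation of $W^{T_k}$ on $I_k$ tends to
$0$. Thus, by \eqref{ito},
\begin{equation}\label{Dzero}
\text{the increment of $D^{T_k}$ over $I_k$ tends to $0$.}
\end{equation}

Suppose that $\Phi>0$. Let $n\in(k,2k]$ and $s=T_k-8h$. Since
$f(Z_{8h})\le U_{8h}\wedge V_{8h}\le R_{16h}$, for every $\rho>0$ we have
\[
F^{T_k}(s)\le\int_{|x|>\rho}R_{16h}(s,x)\,dx+\frac{\pi\rho^2}H
+H^{1-p}\|u_s+v_s\|_p^p+H\,|\Gamma^H_{T_k,n}| .
\]
As $k\to\infty$, the measures $R_{16h}(s,x)\,dx$ converge weakly to $m_T$, and
the $L^p$-norms stay bounded, uniformly in $n$. Choose first $\rho$ and then
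$H$ so that the first three terms sum to at most $\Phi/2$ for large $k$. Then
$|\Gamma^H_{T_k,n}|\ge\Phi/(4H)$ for all large $k$ and all $n\in(k,2k]$. As the
sets increase with $H$, we may enlarge $H$ so that
$|\Gamma^H_{T_k,n}|\ge1/H$ for these $k$ and $n$. Also $T_k-7h<T<\tau$. By
\eqref{few}, the increment of $D^{T_k}$ over $I_k$ is at least
$\frac k2\cdot\frac{c_H}{2k}=c_H/4$. This contradicts \eqref{Dzero}, and so
$\Phi=0$.

Finally, for $s<T$ close to $T$ and small $\eps$, Lemma~\ref{unif}(b) gives
\[
\int f(Z_\eps(T,x))\,dx=F^{T+\eps}(T)\le F^{T+\eps}(s)+C(T+\eps-s)^{\zeta/2}.
\]
Let $\eps\downarrow0$ and then $s\uparrow T$. Since $f$ is Lipschitz and
$Z_\eps(T,\cdot)\to u_T+iv_T$ in $L^1$, we obtain
$\int f(u_T+iv_T)\,dx\le\Phi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Given $p\in(1,\frac{11}{10})$, choose $a\in(\frac56,1)$ with
$p-1<(1-a)/(2a)$. By Proposition~\ref{order} and Remark~\ref{loc}, we may work
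on $(0,\tau)$ with an $a$-regular stopped solution. Propositions~\ref{ac}
and~\ref{seg} give the first two assertions.

Since $g_p(z)=|z|^p$ on the axes, they also show that
$\|u_t\|_p^p+\|v_t\|_p^p$ is continuous in $t$. The measures are weakly
continuous, so $(u_t,v_t)$ is weakly continuous in $L^p(\R^2\times\{1,2\})$.
This space is uniformly convex, so continuity of the norm implies strong
continuity. The total masses are continuous, and Scheff\'e's lemma gives
continuity in $L^1$. Taking a sequence $p\uparrow\frac{11}{10}$ and
interpolating, we obtain all exponents on a single event.
\end{proof}

\section{The collision measure and the size of the peaks}\label{s5}

The function $uv$ is harmonic, and its gradient grows linearly. To apply
Corollary~\ref{harm} to it, we need order $a<\frac13$.

\begin{prop}\label{order2}
There is a numerical constant $\gamma_0\in(0,2\sqrt2]$ such that for
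$\gamma<\gamma_0$ every solution has order $\frac14$.
\end{prop}

\begin{proof}
By Proposition~\ref{order} and Remark~\ref{loc}, it suffices to treat an
$a$-regular stopped solution with $a=\frac78$. In this proof $\|\cdot\|_q$
denotes the norm in $L^q(\p\otimes dx)$, and $C$ denotes numerical constants.
Let $q=60$ and $\bar a=a(1-1/q)$. By \eqref{reg},
\begin{equation}\label{apriori}
\|R_h(t)\|_q\le\kappa h^{-\bar a},\qquad\|R_h(t)\|_{q/2}\le\kappa h^{-a(1-2/q)} .
\end{equation}
For $\eps>0$ put
\[
w(h,t)=t^{1/5-\bar a}h^{-1/5}+\eps h^{-\bar a},\qquad
\Upsilon=\sup_{h,t>0}\frac{\|R_h(t)\|_q}{w(h,t)}\le\frac\kappa\eps .
\]
We will use that $w(h,t')\le2w(h,t)$ for $t'\ge t/2$, and that
\begin{equation}\label{w}
(\rho/r)^{1/5}\le\frac{w(r,t)}{w(\rho,t)}\le(\rho/r)^{\bar a},\qquad r\le\rho .
\end{equation}
For $h>t/8$, \eqref{apriori} gives $\|R_h(t)\|_q\le8\kappa\,w(h,t)$. So let
$h\le t/8$. By the Burkholder--Davis--Gundy inequality,
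\begin{equation}\label{bdg}
\|R_h(t)\|_q^2\le2\kappa^2t^{-2\bar a}+C\gamma\,\|A^{t+h,\cdot}_t\|_{q/2}.
\end{equation}
We split $[0,t]$ into the intervals
$I_\rho=[t+h-2\rho,\,t+h-\rho]\subset[t/2,t]$, where $\rho=2^jh\le t/4$ and
$j\ge0$, and a remaining initial interval.

For $s\in I_\rho$ we have $p_{t+h-s}^2\le C\rho^{-1}p_\rho$. Apply
\eqref{first} and Lemma~\ref{garsia} for each $x$. This bounds the
$L^{q/2}$-norm of the increment of $A^{t+h,\cdot}$ over $I_\rho$ by
\begin{equation}\label{piece}
\frac C\rho\int_0^\rho\Big\|\sup_{s\in I_\rho}S_\rho\big(R_r(s)^2\big)\Big\|_{q/2}\,dr .
\end{equation}
By H\"older's inequality, for $r\le\rho$,
\[
S_\rho(R_r^2)\le(2R_{2\rho})^{\frac{q-2}{q-1}}\,\big(S_\rho(R_r^q)\big)^{\frac1{q-1}} .
\]
By \eqref{doob}, $\|\sup_{I_\rho}R_{2\rho}\|_q\le C\Upsilon w(\rho,t)$. Next,
cover $I_\rho$ by at most $2\rho/r$ subintervals of length $r$. Then
\eqref{doob} and \eqref{w} give
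\[
\Big\|\sup_{I_\rho}S_\rho(R_r^q)\Big\|_1\le C\frac\rho r\big(\Upsilon w(r,t)\big)^q
\le C(\rho/r)^{1+\bar aq}\big(\Upsilon w(\rho,t)\big)^q .
\]
A second use of H\"older's inequality bounds the integrand in \eqref{piece} by
\[
C\,\Upsilon^2w(\rho,t)^2\,(\rho/r)^{(1+\bar aq)/(q-1)} .
\]
The last exponent equals $\frac78+\frac1{59}<1$. So \eqref{piece} is at most
$C\Upsilon^2w(\rho,t)^2$. By \eqref{w}, the sum over $\rho$ is at most
$C\Upsilon^2w(h,t)^2$.

On the initial interval we have $t+h-s\in[t/4,2t]$, so
$p_{t+h-s}^2\le Ct^{-1}p_t$. By \eqref{reg},
$S_t(R_r^2)\le2\kappa r^{-a}R_{2t}$ for $r\le t$. Therefore \eqref{first},
Lemma~\ref{garsia}, \eqref{doob} and \eqref{apriori} bound the contribution of
this interval by
\[
C\kappa t^{-a}\Big\|\sup_{s\le t}R_{2t}(s)\Big\|_{q/2}\le C\kappa^2t^{-2\bar a}.
\]
Since $t^{-\bar a}\le w(h,t)$, inserting these bounds into \eqref{bdg} yields
\[
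\Upsilon^2\le C\kappa^2+C_0\gamma\Upsilon^2
\]
with a numerical constant $C_0$. For $\gamma<\gamma_0:=2\sqrt2\wedge C_0^{-1}$,
this bounds $\Upsilon$ uniformly in $\eps$. Letting $\eps\downarrow0$, we get
$\|R_h(t)\|_q^q=O(h^{-12})$, locally uniformly in $t>0$. Lemma~\ref{sup}
applies, because $14/60<1/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
By Proposition~\ref{order2} and Remark~\ref{loc}, we may work on $(0,\tau)$
with a $\frac14$-regular stopped solution. Proposition~\ref{ac} now applies to
every $p\in(1,2)$. Continuity in $L^p$ follows as in the proof of
Theorem~\ref{main1}.

Let $g:\R\to[0,1]$ satisfy $g(0)=0$ and $g'\in C_c^\infty((0,\infty))$, and let
$P$ be its Poisson extension to the upper half-plane. The gradient of $P$ is
given by the Cauchy integral of $g'$. So $P$ is smooth up to the boundary, has
bounded second derivatives, and satisfies $|\nabla P(z)|\le C/(1+|z|)$. Also
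\[
P(0)=0,\qquad\nabla P(0)=(0,c_g),\qquad c_g=\frac1\pi\int_0^\infty\frac{g(y)}{y^2}\,dy .
\]
For $z=u+iv\in Q$ define
\[
f_\theta(z)=\theta^{-1}P(\theta z^2)\quad(0<\theta\le1),\qquad f_0(z)=2c_g\,uv .
\]
These functions are harmonic. The formula
$f_\theta(z)=\int_0^1\nabla P(s\theta z^2)\cdot z^2\,ds$ holds for all
$\theta\in[0,1]$ and gives the last bound in \eqref{class}. Moreover
$|\nabla f_\theta(z)|\le C|z|/(1+\theta|z|^2)$. Thus Corollary~\ref{harm}
applies, with $\beta=1$ and $\zeta=\frac18$.

We use it for countably many pairs $(g,\varphi)$, with $c_g>0$. Here $\varphi$
is either $1$ or a member of a family which is uniformly dense in the
nonnegative continuous functions supported in each ball of integer radius about
$0$. At $\theta=0$ the corollary says that
$\int\varphi\,U_\eps V_\eps(t,\cdot)\,dx$ converges, locally uniformly in $t$,
to a continuous limit. This gives the vague limit $K_t$, its finiteness and its
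continuity. The definition of $L$ then gives $L(dt,dx)=K_t(dx)\,dt$, and (i)
is proved.

For $\theta>0$ the function $f_\theta$ is Lipschitz. By segregation,
\[
G(t,\theta)=\int\varphi\,f_\theta(u_t+iv_t)\,dx=\theta^{-1}\int\varphi\,g(\theta u_t^2)\,dx,
\]
because $g$ vanishes on the negative axis. Put $\theta=\lambda^{-2}$.
Continuity of $G$ at $\theta=0$ gives, for compactly supported $\varphi$ and
all $t\in(0,\tau)$,
\[
\lim_{\lambda\to\infty}\lambda^2\int\varphi\,g(u_t^2/\lambda^2)\,dx=2c_g\langle K_t,\varphi\rangle .
\]
Approximate $\1_{(1,\infty)}$ from above and below by functions $g$ with
$c_g\to1/\pi$. This proves \eqref{peaks} for $u_t$, first for our countable
family of test functions and then for all of $C_c(\R^2)$. The statement for
$v_t$ follows by symmetry.

With $\varphi=1$ and $g\ge\1_{(1,\infty)}$, the same argument shows that
$\lambda^2|\{u_t>\lambda\}|$ is bounded for $\lambda\ge1$. As $u_t\in L^1$, it
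lies in weak $L^2$. If $O$ is open and $K_t(O)>0$, then \eqref{peaks} gives
$\liminf_{\lambda\to\infty}\lambda^2|O\cap\{u_t>\lambda\}|>0$, and hence
$\int_Ou_t^2\,dx=\infty$. The same holds for $v_t$, which completes (iii).
\end{proof}

\appendix
\section{Appendix}

Throughout, $X$ is a stopped solution.

\subsection{Green function representation and first moments}

The martingales in \eqref{mp1} extend to orthogonal martingale measures
\cite{Wal86}. By the usual extension to time-dependent test functions (see
\cite[Section II.5]{Per02}), for $\varphi\in C_b^2(\R^2)$ and $s\le t$,
\begin{equation}\label{green}
\langle\mu_s,S_{t-s}\varphi\rangle=\langle\mu_0,S_t\varphi\rangle+\int_0^s\!\!\int S_{t-r}\varphi(y)\,M(dr,dy),
\end{equation}
and likewise for $\nu$. In particular $U_{T-s}(s,x)$ and $V_{T-s}(s,x)$ are
orthogonal martingales in $s$, bounded on compact subsets of $[0,T)$, each with
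quadratic variation $\gamma A^{T,x}$. Taking $\varphi=1$ gives
\begin{equation}\label{EL}
\gamma\,\E L([0,\infty)\times\R^2)\le\kappa^2 .
\end{equation}
By orthogonality,
$\E[U_\eps V_\eps(s+r,x)\mid\F_s]=U_{r+\eps}V_{r+\eps}(s,x)$. Insert this into
the definition of $L^\delta$ and apply Fatou's lemma along an almost surely
convergent subsequence. For bounded continuous $\psi\ge0$ we obtain
\begin{equation}\label{first}
\E\Big[\int_s^{s+h}\!\!\int\psi\,dL\ \Big|\ \F_s\Big]\le\int_0^h\!\!\int\psi(x)\,U_rV_r(s,x)\,dx\,dr .
\end{equation}

\subsection{Maximal inequalities}

\begin{lemma}[Garsia's inequality; {\cite[VI.99]{DM82}}]\label{garsia}
Let $A$ be a continuous adapted increasing process on $[s_0,s_1]$ with
$A_{s_0}=0$. Let $\xi\ge0$ be an integrable random variable such that
$\E[A_{s_1}-A_s\mid\F_s]\le\E[\xi\mid\F_s]$ for all $s\in[s_0,s_1]$. Then
$\|A_{s_1}\|_{L^q(\p)}\le q\|\xi\|_{L^q(\p)}$ for every $q\ge1$.
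\end{lemma}

For $(t-h)^+\le s\le t$ we have $R_h(s,x)\le2R_{t+h-s}(s,x)$, and the right
side is a martingale in $s$. For $q\ge2$, Doob's inequality therefore gives
\begin{equation}\label{doob}
\E\sup_{(t-h)^+\le s\le t}R_h(s,x)^q\le4^q\,\E R_h(t,x)^q .
\end{equation}

\begin{lemma}\label{sup}
Let $q\ge2$ and $b\ge0$. Suppose that
$\E\int_I\int R_h(t,x)^q\,dx\,dt\le C_Ih^{-b}$ for all $h\le1$ and all compact
$I\subset(0,\infty)$. Then $X$ has order $a$ whenever $(2+b)/q<a<1$.
\end{lemma}

\begin{proof}
Every $s\in I$ lies in $[t-h,t]$ for all $t\in[s,s+h]$. So integrating
\eqref{doob} over $t\in I+[0,1]$ and $x\in\R^2$ gives
\[
\E\sup_{s\in I}\int R_h(s,x)^q\,dx\le Ch^{-1-b}.
\]
By Jensen's inequality, $R_{2h}^q\le S_h(R_h^q)\le h^{-1}\int R_h^q\,dx$. Hence
\[
\p\Big(\sup_{s\in I,\,x\in\R^2}R_{2h}(s,x)>h^{-a}\Big)\le Ch^{aq-2-b}.
\]
Apply the Borel--Cantelli lemma along $h=2^{-n}$, and note that
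$\|R_r(s,\cdot)\|_\infty$ decreases in $r$.
\end{proof}

\end{document}
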